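\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{subsection}
\newenvironment{pf}{\par\noindent\underline{Proof}: }{\hfill$\blacksquare$\par\medskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\elli}{\mathrm{ell}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oH}{\overline{H}}
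\newcommand{\oT}{\overline{T}}
\newcommand{\oS}{\overline{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bs}{\backslash}

\title{A short proof of the multiplicity formula for square-integrable representations of Galois pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a new proof of Beuzart-Plessis's formula, which expresses the multiplicity of a square-integrable representation for a $p$-adic Galois pair as an elliptic integral of its character. A deformation of cut-off functions on the Bruhat--Tits building takes the place of weighted orbital integrals and of Arthur's local trace formula. We also recover, in full generality, the two applications to Prasad's conjecture.
\end{abstract}

\tableofcontents

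\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $E/F$ be a quadratic extension of finite extensions of $\mathbf{Q}_p$, let $\bH$ be a connected reductive $F$-group and put $\bG=R_{E/F}\bH_E$. We write $H=\bH(F)$ and $G=\bG(F)=\bH(E)$. For a smooth irreducible representation $\pi$ of $G$ and a continuous character $\chi$ of $H$, set
$$m(\pi,\chi)=\dim\Hom_H(\pi,\chi),$$
and extend this linearly to virtual representations. Prasad \cite{Pr15} has conjectured a description of these numbers by Langlands parameters. It concerns the \emph{Galoisian} characters $\chi$, those coming from $H^1(W_F,Z(\check H))$, and it gives a special role to one of them, a quadratic character $\omega_{H,E}$ (see \S\ref{s:galoisian}). Two of its predictions were established by Beuzart-Plessis \cite{BP}.

\begin{theointro}\label{t:inner}
Let $\bH'$ be an inner form of $\bH$ and $G'=\bH'(E)$. Suppose that $\Pi$ and $\Pi'$ are stable virtual essentially square-integrable representations of $G$ and $G'$ whose characters agree at stably conjugate regular elements. If $\chi$ and $\chi'$ are the characters of $H$ and $H'$ attached to one class in $H^1(W_F,Z(\check H))$, then $m(\Pi,\chi)=m(\Pi',\chi')$.
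\end{theointro}

\begin{theointro}\label{t:steinberg}
Let $\St(G)$ be the Steinberg representation and $\chi$ a Galoisian character of $H$. Then $m(\St(G),\chi)$ is $1$ if $\chi=\omega_{H,E}$ and $0$ otherwise.
\end{theointro}

Theorem \ref{t:steinberg} was conjectured in \cite{Pr01}, and special cases are due to Broussous and Court\`es \cite{BC,Cou} and to Matringe \cite{Mat}. Both theorems come from the central result of \cite{BP}, which we now state. Let $A_H$ be the group of $F$-points of the maximal split central torus of $\bH$. For an $A_H$-invariant class function $\phi$ on the regular elliptic set of $H$, write
$$\int_{\Gamma_{\elli}(H)}\phi(t)\,dt=\sum_{T}|W(H,T)|^{-1}\int_{T/A_H}\phi(t)\,dt.$$
Here $T$ runs over the elliptic maximal tori up to $H$-conjugacy, $W(H,T)=N_H(T)/T$, and $T/A_H$ has volume $1$. Let $D^H$ be the absolute value of the Weyl discriminant of $H$, and $\Theta_\pi$ the Harish-Chandra character of $\pi$.

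\begin{theointro}\label{t:formula}
Let $\pi$ be an irreducible essentially square-integrable representation of $G$, and $\chi$ a continuous character of $H$ which agrees on $A_H$ with the central character of $\pi$. Then
$$m(\pi,\chi)=\int_{\Gamma_{\elli}(H)}D^H(t)\,\Theta_\pi(t)\,\chi(t)^{-1}\,dt.$$
\end{theointro}

The purpose of this paper is to prove these three theorems more simply, with no restriction on $\bH$, $E/F$ or $p$. The only earlier proof of Theorem \ref{t:formula} known to us is that of \cite{BP}. Following the method of Waldspurger \cite{W10,W12}, it develops a local trace formula for $H\bs G$. The geometric side is computed by extending Arthur's $(G,M)$-families to symmetric spaces, comparing two truncations, and applying a descent formula. The outcome is an integral of weighted orbital integrals, and Arthur's noninvariant local trace formula for Schwartz functions is then needed to identify these with $\Theta_\pi$. None of these tools is used here. We work with a single matrix coefficient; the trace formula of \cite{BP} for arbitrary strongly cuspidal functions is neither needed nor reproved.

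Let us describe the argument, ignoring centers. For a suitably normalized diagonal coefficient $f$ of $\pi$, Schur orthogonality gives
$$m(\pi,\chi)=\int_{H\bs G}\int_H f(x^{-1}hx)\chi(h)^{-1}\,dh\,dx.$$
For regular $t$, the function $g\mapsto f(g^{-1}tg)$ becomes integrable once it is averaged on the left over a compact open subgroup. One can therefore define
$$I_t(w)=\text{``}\int_G f(g^{-1}tg)\,w(g)\,dg\text{''}$$
for every bounded $w$ that is left invariant under an open subgroup, and $I_t(1)=\Theta_\pi(t)$. To obtain such weights, we project the building of $G$ onto the set $\cY$ of its Galois-fixed points and pull back a partition of unity from $\cY$. This gives a partition of unity $(w_y)_{y\in H}$ on $G$, and an element $t$ of a maximal torus $T\subset H$ contributes $\int_{T\bs H}I_t(w_y)\,dy$ to the multiplicity.

The new point is the evaluation of this last integral. Instead of sending a point $b$ to the nearest point of $\cY$, send it to the point where $\frac12 d(b,\cdot)^2+s\varphi$ is smallest. Here $\varphi$ is a convex function on $\cY$ that is $T$-invariant up to constants. The integral does not depend on $s$, and we let $s\to\infty$. If $T$ is elliptic, we take for $\varphi$ the distance to a $T$-fixed point: the weights become constant and the limit is $\Theta_\pi(t)$. Otherwise we take a Busemann function: the weights escape to infinity and the limit is $0$.

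Several other ingredients are borrowed. The functional $I_t$ rests on Harish-Chandra's submersion principle \cite{HC}, and the identity $I_t(1)=\Theta_\pi(t)$ is his integral formula for characters, extended to the discrete series by Rader and Silberger \cite{RS}. We need a quantitative version, which we prove directly. Closely related effective results, on local constancy of characters and on asymptotics of coefficients, are due to Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKS}. The spectral identity is proved by a condensed form of the argument of \cite[\S3]{BP}, whose idea comes from \cite{SV,W12}; see also \cite{KT,Zh}. From \cite{BP} we also take the observation that convergence near the singular set follows from the identity $D^G=(D^H)^2$ and the standard bound on orbital integrals. The deduction of Theorem \ref{t:inner} and the plan of the deduction of Theorem \ref{t:steinberg} are those of \cite[\S5]{BP}, but we shorten the cohomological count by carrying it out in the dual group.

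Section \ref{s:prelim} fixes notation and states the background results we use. Section \ref{s:reg} constructs $I_t$. Sections \ref{s:spec} and \ref{s:geom} compute the double integral above in two ways, which proves Theorem \ref{t:formula}. Section \ref{s:appl} contains the proofs of Theorems \ref{t:inner} and \ref{t:steinberg}.

\section{Preliminaries}\label{s:prelim}

\subsection{Groups, measures, notations}

Bold letters denote algebraic groups, italic letters their $F$-points, and Gothic letters the Lie algebras of the latter. Let $\theta$ be the Galois involution of $\bG$, so that $\bH=\bG^\theta$. Let $Z$ be the center of $G$. A bar over a subgroup or subset of $G$ denotes its image in $\oG=G/Z$. The groups $\oG$ and $\oH$ are open of finite index in $\bG_{\ad}(F)$ and $\bH_{\ad}(F)$. We fix Haar measures on them and on tori, and use quotient measures on homogeneous spaces. Integrals over compact subgroups of $G$ and over compact tori $\oT$ are taken with total mass $1$.

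The notation $A\ll B$ means $A\leqslant CB$ for a constant $C$, and $C$ may change from line to line. Let $G_{\reg}$ be the regular semisimple set, and $D^G(\gamma)=|\det(1-\Ad\gamma\mid\fg/\fg_\gamma)|$. Since $\fg\simeq\fh\oplus\fh$ as a representation of $H$, an element $t$ that is regular in $H$ is regular in $G$, and
\begin{equation}\label{e:disc}
D^G(t)=D^H(t)^2.
\end{equation}

Let $(\cB,d)$ be the reduced building of $G$, with a $\theta$-invariant metric. It is a proper CAT(0) space on which $\oG$ acts properly and cocompactly, and each bounded subset is fixed pointwise by an open subgroup \cite{Ti}. Fix a minimal parabolic subgroup $P=MU$ and a special vertex $o$ in the apartment of $M$. Let $K$ be the stabilizer of $o$ in $G$, and put
$$\sigma(g)=d(o,go),\qquad \nu(\gamma)=1+\sigma(\gamma)+|\log D^G(\gamma)|\qquad(g\in G,\ \gamma\in G_{\reg}).$$
Let $M^+$ be the set of dominant elements of $M$, those for which the eigenvalues of $\Ad a$ on $\mathfrak u$ have absolute value at least $1$. Then $G=KM^+K$, and $\Ad(a^{-1})|_{\fp}$ is bounded for $a\in M^+$.

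The Cartan decomposition shows that $1+\sigma(g)$ and $1+\log\|\Ad g\|$ are comparable. So regular functions on $\bG_{\ad}$ grow at most exponentially in $\sigma$. Also, if $S$ is a maximal torus of $G$, a comparison of eigenvalues gives
\begin{equation}\label{e:eigen}
\sigma(s)\ll 1+\sigma(g^{-1}sg)\qquad(s\in S,\ g\in G).
\end{equation}
Balls in $\oH$ have at most exponential volume. We fix $\kappa>0$ such that $e^{-\kappa\sigma}$ is integrable on $\oH$.

Choose a $K$-stable $\mathbf Z_p$-lattice $L\subset\fg$, small enough that $[L,L]\subset p^2L$ and that the following standard properties hold (see \cite[Ch.~9]{DDMS}). The sets $K_n=\exp(p^nL)$, $n\geqslant0$, are compact open subgroups, normal in $K$. The bijection $\exp:L\to K_0$ preserves Haar measure and takes cosets of $p^nL$ to cosets of $K_n$. The law $X*Y=\log(\exp X\exp Y)$ is given in a basis of $L$ by convergent power series with coefficients in $\mathbf Z_p$.

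\subsection{Representations}\label{s:rep}

Let $(\pi,V)$ and $\chi$ be as in Theorem \ref{t:formula}. If $\chi$ and the central character of $\pi$ differ on $H\cap Z$, both sides of the formula vanish; for the right side, translate $t$ by $H\cap Z$. So we assume that they agree there. After twisting $\pi$ and $\chi$ by a positive character of $G$, we may assume that $\pi$ is unitary. Then $|\chi|$ is trivial on the center of $H$, hence trivial. These assumptions are in force until Section \ref{s:appl}, and constants may depend on $\pi$.

We often write $gu$ for $\pi(g)u$. For a compact subgroup $J$, let $e_J$ be the orthogonal projection onto $V^J$, and put $e_n=e_{K_n}$. Fix $v\in V$ such that $\|v\|^2$ is the formal degree of $\pi$, and set
$$f(g)=\langle gv,v\rangle.$$
Schur's orthogonality relations then read
\begin{equation}\label{e:schur}
\int_{\oG}\langle u,gv\rangle\langle gv,u'\rangle\,dg=\langle u,u'\rangle\qquad(u,u'\in V).
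\end{equation}

Let $\Xi$ be Harish-Chandra's spherical function on $\oG$, and $\delta(a)=|\det(\Ad a\mid\mathfrak u)|$. Call a function on $\oG$ \emph{rapidly decreasing} if it is $\ll\Xi\,(1+\sigma)^{-r}$ for every $r$. We use three classical facts about the group $G$ and one about the symmetric space.

\begin{enumerate}[(A)]
\item For $a\in M^+$ we have $\vol(\overline{KaK})\ll\delta(a)$ and $\Xi(a)\ll\delta(a)^{-1/2}(1+\sigma(a))^{r}$ for some $r$. The convolution of two rapidly decreasing functions is rapidly decreasing. See \cite[\S\S I.1, II.1, III.6]{W03}.

\item (Casselman's criterion.) There is $\varepsilon>0$ such that $|\langle gu,u'\rangle|\ll\Xi(g)e^{-2\varepsilon\sigma(g)}$ for any fixed $u,u'\in V$. See \cite[\S\S I.4, III.1]{W03}.

\item (Harish-Chandra, Clozel.) For each maximal torus $S$ of $G$ there is $r$ such that
$$\sup_{s\in S\cap G_{\reg}}D^G(s)^{1/2}\int_{\oS\bs\oG}\Xi(g^{-1}sg)\,(1+\sigma(g^{-1}sg))^{-r}\,dg<\infty.$$
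This is \cite[Corollary 2]{Clo} for $\bG_{\ad}$.

\item (Polar decomposition \cite{BO}.) We have $G=\bigcup_jHA_j\mathcal K$, where $\mathcal K$ is compact and the $A_j$ are finitely many split tori on which $\theta$ acts by inversion.
\end{enumerate}

\subsection{The symmetric space}

Put $\tau(g)=\theta(g)^{-1}g$. This defines a closed immersion $\bH_{\ad}\bs\bG_{\ad}\to\bG_{\ad}$, as one sees over $\overline F$, where $\bG=\bH\times\bH$. The $\oG$-orbits in $(\bH_{\ad}\bs\bG_{\ad})(F)$ are open, hence closed, and $\oH$ has finite index in the stabilizer of the base point. Therefore $\tau:\oH\bs\oG\to\oG$ is proper. Likewise, if $T$ is a maximal torus of $H$ and $S=\bT(E)$, then $\tau:\oT\bs\oS\to\oS$ is a proper homomorphism.

Let $\cY=\cB^\theta$, a nonempty closed convex subset of $\cB$. \emph{The action of $\oH$ on $\cY$ is cocompact.} Indeed, any $q\in\cY$ lies within bounded distance of some $go$, hence also of $\theta(g)o$. So $\tau(g)$ is bounded, and $g$ is bounded modulo $H$. Dividing a suitable bump function by its integral over $\oH$, we get a continuous compactly supported function $c\geqslant0$ on $\cY$ with
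\begin{equation}\label{e:cutoff}
\int_{\oH}c(y^{-1}q)\,dy=1\qquad(q\in\cY).
\end{equation}
We fix $c$, and $R_0$ such that its support lies within distance $R_0$ of $o$.

\subsection{Estimates}

The first lemma is known; see \cite{GO}.

\begin{lem}\label{l:tempered}
Rapidly decreasing functions are integrable on $\oH$.
\end{lem}

\begin{pf}
Use the Cartan decomposition of $H$. Let $a$ lie in a fixed maximal split torus of $H$, and let $\delta_H(a)$ be the product of those absolute values of eigenvalues of $\Ad a$ on $\fh$ which exceed $1$. The double coset of $a$ has volume $\ll\delta_H(a)$. The corresponding product for $\fg\simeq\fh\oplus\fh$ is $\delta_H(a)^2$, so (A) gives $\Xi(a)\ll\delta_H(a)^{-1}(1+\sigma(a))^r$. What remains is the sum over a lattice of an arbitrarily negative power of $1+\sigma$.
\end{pf}

Let $T$ be a maximal torus of $H$ and $A\geqslant1$. For regular $t\in T$, define a function on $\oT\bs\oG$ by
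$$\Psi_{t,A}(g)=\begin{cases}|f(g^{-1}tg)|&\text{if }\sigma(\tau(g))\leqslant A\,\nu(g^{-1}tg),\\ 0&\text{otherwise.}\end{cases}$$

\begin{lem}\label{l:Psi}
Each $\Psi_{t,A}$ is integrable, and $\displaystyle\int_{\oT}D^H(t)\int_{\oT\bs\oG}\Psi_{t,A}(g)\,dg\,dt<\infty$.
\end{lem}

\begin{pf}
Let $S=\bT(E)$ and $N\geqslant1$. Suppose that $s,s'\in S$ satisfy $\sigma(\tau(sg))\leqslant N$ and $\sigma(\tau(s'g))\leqslant N$. Since
$$\tau(s'g)^{-1}\tau(sg)=g^{-1}\tau(s'^{-1}s)g,$$
we get $\sigma(\tau(s'^{-1}s))\ll N$ from \eqref{e:eigen}. Now $\tau:\oT\bs\oS\to\oS$ is a proper homomorphism, and $\oS$ is an extension of some $\mathbf Z^k$ by a compact group. Hence, uniformly in $g$,
$$\vol\{s\in\oT\bs\oS:\sigma(\tau(sg))\leqslant N\}\ll N^k.$$
Using (B), \eqref{e:eigen} and (C), we obtain for every $r$
\begin{align*}
\int_{\oT\bs\oG}\Psi_{t,A}(g)\,dg&\ll\int_{\oS\bs\oG}|f(g^{-1}tg)|\,\nu(g^{-1}tg)^k\,dg\\
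&\ll D^G(t)^{-1/2}\,(1+|\log D^G(t)|)^k\,(1+\sigma(t))^{-r}.
\end{align*}
By \eqref{e:disc}, the factor $D^H(t)$ cancels $D^G(t)^{-1/2}$.

It remains to see that, for each root $\alpha$, the integral of $\big|\log|\alpha(t)-1|\big|^k$ over a coset $t_0\oT_c$ of the maximal compact subgroup of $\oT$ is $\ll(1+\sigma(t_0))^k$. On that coset $\log|\alpha(t)-1|\ll1+\sigma(t_0)$. For $0<\eta<1$, the subset where $|\alpha(t)-1|\leqslant\eta$ is either empty or a coset of $\{t\in\oT_c:|\alpha(t)-1|\leqslant\eta\}$. As $d\alpha\neq0$, the volume of this group is $O(\eta^{b})$ for some $b>0$. This gives the claim.
\end{pf}

\subsection{Projections in the building}

Let $\varphi:\cY\to\mathbf R$ be convex and Lipschitz, and let $b\in\cB$. By the CAT(0) inequality, the function $F_b(q)=\frac12d(b,q)^2+\varphi(q)$ satisfies
$$F_b(q_\lambda)\leqslant(1-\lambda)F_b(q_0)+\lambda F_b(q_1)-\tfrac12\lambda(1-\lambda)d(q_0,q_1)^2$$
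along each geodesic $(q_\lambda)_{0\leqslant\lambda\leqslant1}$ in $\cY$. It also tends to infinity at infinity. So it has a unique local minimum point $\pr_\varphi(b)\in\cY$, and
\begin{equation}\label{e:strong}
F_b(q)\geqslant F_b(\pr_\varphi b)+\tfrac12d(q,\pr_\varphi b)^2\qquad(q\in\cY).
\end{equation}
Thus $\pr_0$ is the nearest point projection. In general $\pr_\varphi$ is Moreau's proximal map, which Jost \cite{Jo} studied in this setting. Part (ii) below is well known.

\begin{lem}\label{l:prox}
\begin{enumerate}[(i)]
\item If $h\in H$ and $\varphi\circ h-\varphi$ is constant, then $\pr_\varphi(hb)=h\pr_\varphi(b)$.
\item $d(\pr_\varphi b,\pr_\varphi b')\leqslant d(b,b')$.
\item $d(\pr_\varphi b,\pr_0b)\leqslant\Lip(\varphi)$.
\item If $k\in G$ fixes pointwise a neighborhood of $\pr_\varphi(b)$ in $\cY$, then $\pr_\varphi(kb)=\pr_\varphi(b)$.
\end{enumerate}
\end{lem}

\begin{pf}
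Part (i) follows from uniqueness. For (ii), put $q=\pr_\varphi b$ and $q'=\pr_\varphi b'$. Adding \eqref{e:strong} for $b$ and for $b'$ gives
$$2d(q,q')^2\leqslant d(b,q')^2+d(b',q)^2-d(b,q)^2-d(b',q')^2.$$
In a CAT(0) quadrilateral, the sum of the squares of the diagonals is at most the sum of the squares of the sides; this follows by applying the CAT(0) inequality at the midpoint of a diagonal. So the right side is at most $d(b,b')^2+d(q,q')^2$, which proves (ii).

For (iii), put $q_0=\pr_0b$. Adding \eqref{e:strong} for $\varphi$ and for $0$ gives $d(q,q_0)^2\leqslant\varphi(q_0)-\varphi(q)$. For (iv), the functions $F_{kb}$ and $F_b$ agree near $q$, so $q$ is a local minimum point of $F_{kb}$.
\end{pf}

Note that in (iv) the element $k$ need not preserve $\cY$ or $\varphi$.

\section{Definition of a regularized integral}\label{s:reg}

\subsection{The statement}

For $\gamma\in G_{\reg}$ and a compact open subgroup $J\subset G$, put
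$$\pi_J(\gamma)=\int_J\pi(k^{-1}\gamma k)\,dk,\qquad f_J(\gamma,g)=\langle\pi_J(\gamma)gv,gv\rangle=\int_Jf(g^{-1}k^{-1}\gamma kg)\,dk.$$

\begin{prop}\label{p:reg}
Let $J=K_n$. There is $C>0$ such that, for all $\gamma\in G_{\reg}$,
$$\int_{\oG}|f_J(\gamma,g)|\,e^{\varepsilon\sigma(g)}\,dg\leqslant e^{C\nu(\gamma)}\qquad\text{and}\qquad\int_{\oG}f_J(\gamma,g)\,dg=\Theta_\pi(\gamma).$$
\end{prop}

If $J'\subset J$, then $f_J(\gamma,g)=\int_Jf_{J'}(\gamma,kg)\,dk$. So the proposition implies that $f_J(\gamma,\cdot)$ is integrable for every $J$. For a bounded function $w$ on $\oG$ that is left invariant under $J$, we may then define
$$I_\gamma(w)=\int_{\oG}f_J(\gamma,g)\,w(g)\,dg,$$
and this does not depend on the choice of $J$. If $w$ has compact support, it equals $\int_{\oG} f(g^{-1}\gamma g)w(g)\,dg$. We have
\begin{equation}\label{e:I}
I_\gamma(1)=\Theta_\pi(\gamma),\qquad I_\gamma(w)=I_{y^{-1}\gamma y}\big(w(y\,\cdot)\big)\quad(y\in \oG).
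\end{equation}
For a family of weights that are invariant under \emph{one} group $J$, the functional $I_\gamma$ is integration against a fixed $L^1$ function. Dominated convergence and Fubini's theorem therefore apply to such families.

\subsection{Two lemmas}

The first lemma is Harish-Chandra's argument \cite{HC}, with the constants tracked.

\begin{lem}\label{l:subm}
Let $J=K_n$. There is $C$ such that $\pi_J(\gamma)=e_m\pi_J(\gamma)e_m$ for all $\gamma\in G_{\reg}$ and all $m\geqslant C\nu(\gamma)$.
\end{lem}

\begin{pf}
The adjoint of $\pi_J(\gamma)$ is $\pi_J(\gamma^{-1})$, and $\nu(\gamma^{-1})=\nu(\gamma)$. So it suffices to show that $K_m$ fixes the image of $\pi_J(\gamma)$.

Since $G=KM^+K$, there is an integer $n_0\geqslant n$ such that $V$ is spanned by $K$-translates of vectors $u$ fixed by $\exp(p^{n_0}L\cap\fp)$. The group $K$ normalizes every $K_l$ and preserves $\nu$ under conjugation. Moreover, for $l\geqslant n$, the operator $\pi_J(\gamma)$ is the average of $\pi_{K_l}(k^{-1}\gamma k)$ over $k\in J$. It is thus enough to find $l\geqslant n$ and $m\ll\nu(\gamma)$, depending only on $\nu(\gamma)$, such that $K_m$ fixes $\pi_{K_l}(\gamma)u$ for each such $u$.

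Choose an integer $a$ with $n_0\leqslant a\ll\nu(\gamma)$ and $p^a\Ad(\gamma^{-1})L\subset L$. Put $\Lambda=L\oplus(L\cap\fp)$ and define $\Phi:\Lambda\to L$ by
$$\Phi(X,Y)=(-p^a\Ad(\gamma^{-1})X)*(p^aX)*(p^aY).$$
This is a power series over $\mathbf Z_p$ without constant term. Its linear part is
$$\lambda(X,Y)=p^a\big((1-\Ad\gamma^{-1})X+Y\big).$$

The map $p^{-a}\lambda:\fg\oplus\fp\to\fg$ is onto. Indeed, for a nondegenerate invariant form, the orthogonal of its image is the intersection of the Cartan subalgebra $\fg_\gamma$ with $\mathfrak u$, which is zero. The same holds for all regular semisimple $\gamma$ over $\overline F$. By the Nullstellensatz, the maximal minors of this map generate an ideal of $F[\bG_{\ad}]$ that contains a power of the Weyl discriminant. Some minor therefore has absolute value at least $e^{-C\nu(\gamma)}$. Cramer's rule now gives an integer $0\leqslant b\ll\nu(\gamma)$ and a $\mathbf Z_p$-linear map $\eta:L\to\Lambda$ with $\lambda\eta=p^b$.

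For $z\in\Lambda$ we can write
$$\Phi(p^{b+1}z)=p^{b+1}\lambda(z)+p^{2b+2}R(z)=p^{b+1}\lambda\big(z+p\,\eta R(z)\big),$$
where $R:\Lambda\to L$ has integral coefficients and so is $1$-Lipschitz. The map $z\mapsto z+p\,\eta R(z)$ is an isometry of the compact space $\Lambda$, hence a measure-preserving bijection. So $z\mapsto\Phi(p^{b+1}z)$ carries the Haar measure of $\Lambda$ to that of the lattice $p^{b+1}\lambda(\Lambda)$, which contains $p^{2b+1}L$.

With $l=a+b+1$, we have
$$\pi_{K_l}(\gamma)u=\pi(\gamma)\int_\Lambda\pi\big(\exp\Phi(p^{b+1}z)\big)u\,dz.$$
The integral is fixed by $K_{2b+1}$. The left side is therefore fixed by $\gamma K_{2b+1}\gamma^{-1}$, which contains $K_{a+2b+1}$.
\end{pf}

\begin{lem}\label{l:tail}
There is $C$ such that $\displaystyle\int_{\oG}\|e_mgv\|^2e^{\varepsilon\sigma(g)}\,dg\leqslant e^{Cm}$ for all $m\geqslant1$.
\end{lem}

\begin{pf}
We use Iwahori factorizations as in the theory of Jacquet modules. Choose a compact open subgroup $J_0$ that fixes all the vectors $kv$, $k\in K$, and has the following property \cite[V.5]{Ren}. For each standard parabolic subgroup $Q$, with opposite unipotent radical $U_Q^-$, we have $J_0=(J_0\cap U_Q^-)(J_0\cap Q)$, and $z^{-1}(J_0\cap Q)z\subset J_0$ for all dominant $z$ in the split center of the Levi of $Q$. For each simple root $\alpha$, fix $z_\alpha$ in the split center of $M$ with $|\alpha(z_\alpha)|>1$ and $\beta(z_\alpha)=1$ for the other simple roots $\beta$. We extend $|\alpha|$ to a positive character of $M$.

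Let $g=k'ak$ with $k,k'\in K$ and $a\in M^+$, and let $C_0$ be a large constant. Let $\Sigma$ be the set of simple roots with $|\alpha|(a)\geqslant e^{C_0m}$. Let $Q$ be the standard parabolic subgroup whose Levi has the remaining simple roots. Write $a=a'z$ with $z=\prod_{\alpha\in\Sigma}z_\alpha^{n_\alpha}$, where the $n_\alpha\geqslant0$ are maximal subject to $|\alpha|(a')\geqslant e^{C_0m}$ for $\alpha\in\Sigma$. Then $\sigma(a')\ll m$, and $a'(J_0\cap U_Q^-)a'^{-1}\subset K_m$ if $C_0$ is large enough.

The vector $zkv$ is fixed by $J_0\cap Q$, so
$$\|e_mgv\|=\|e_ma'zkv\|\leqslant\|e_{J_0\cap U_Q^-}zkv\|=\|e_{J_0}zkv\|.$$
The space $V^{J_0}$ is finite-dimensional and contains $kv$. So (A) and (B) show that the last term is
$$\ll\delta(z)^{-1/2}e^{-\varepsilon\sigma(z)}\leqslant e^{Cm}\delta(a)^{-1/2}e^{-\varepsilon\sigma(a)}.$$
Now sum over the double cosets $\overline{KaK}$, which are indexed by a cone in a lattice and have volume $\ll\delta(a)$.
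\end{pf}

\subsection{Proof of Proposition \ref{p:reg}}

Take $m\ll\nu(\gamma)$ as in Lemma \ref{l:subm}. Since $\|\pi_J(\gamma)\|\leqslant1$, we have $|f_J(\gamma,g)|\leqslant\|e_mgv\|^2$, and Lemma \ref{l:tail} gives the estimate.

Expanding $\pi_J(\gamma)$ in an orthonormal basis of $V^{K_m}$ and using \eqref{e:schur}, we find
$$\int_{\oG} f_J(\gamma,g)\,dg=\Tr\pi_J(\gamma)=\Tr\big(e_m\pi(\gamma)e_m\big).$$
One value of $m$ serves on any given compact subset of $G_{\reg}$, so this function of $\gamma$ is locally constant. Its integral against $\phi\in C_c^\infty(G_{\reg})$ is $\Tr\int_J\pi(k)^{-1}\pi(\phi)\pi(k)\,dk=\Tr\pi(\phi)$. Hence it equals $\Theta_\pi$. \hfill$\blacksquare$

\section{The spectral side}\label{s:spec}

\subsection{The statement}

Let $X=\oH\bs\oG$. For $x\in X$, put
$$K_f(x)=\int_{\oH}f(x^{-1}hx)\chi(h)^{-1}\,dh.$$
This converges absolutely by (B) and Lemma \ref{l:tempered}.

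\begin{theo}\label{t:spec}
The multiplicity $m(\pi,\chi)$ is finite, $K_f\geqslant0$, and $\displaystyle\int_XK_f(x)\,dx=m(\pi,\chi)$.
\end{theo}

\subsection{Square-integrability of the invariant forms}

\begin{lem}\label{l:L2}
The space $\Hom_H(\pi,\chi)$ is finite-dimensional, and $\int_X|\ell(xv)|^2dx<\infty$ for each of its elements $\ell$.
\end{lem}

\begin{pf}
Cut each torus in (D) into the closed chambers determined by its roots in $\fg$. This gives $G=H\Omega$, where $\Omega$ is a finite union of sets $A^+\mathcal K$. For a chamber $A^+$, let $\mathfrak q$ be the sum of the weight spaces that are nonnegative on it. Then $\Ad(a^{-1})|_{\mathfrak q}$ is bounded for $a\in A^+$. So there is a neighborhood $\mathcal U$ of $0$ in $\mathfrak q$ such that $\exp\mathcal U$ fixes $xv$ for all $x\in A^+\mathcal K$.

Since $\mathfrak q+\theta\mathfrak q=\fg$, we have $\fh+\mathfrak q=\fg$. Hence $(\ker\chi)\exp\mathcal U$ is a neighborhood of $1$ in $G$. Take a compact open subgroup $J$ inside these finitely many neighborhoods. Then, for all $\ell\in\Hom_H(\pi,\chi)$,
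$$\ell(xv)=\ell(e_Jxv)\qquad(x\in J\Omega).$$
In particular $\ell$ is determined by its restriction to $V^J$, which proves the first assertion. The set $J\Omega$ meets every coset $Hx$ and is stable under $J\cap H$, so
$$\vol(\overline{J\cap H})\int_X|\ell(xv)|^2\,dx\leqslant\int_{\oG}|\ell(e_Jgv)|^2\,dg.$$
The right side is finite, because $g\mapsto\ell(e_Jgv)$ is an ordinary coefficient of $\pi$.
\end{pf}

\subsection{Proof of Theorem \ref{t:spec}}

Give $\Hom_H(\pi,\chi)$ the inner product $(\ell,\ell')=\int_X\ell(xv)\overline{\ell'(xv)}\,dx$. For $u\in V$, define an element of this space by
$$\ell_u(u')=\int_{\oH}\langle hu',u\rangle\chi(h)^{-1}\,dh.$$
Put $\phi(g)=|\langle gv,u\rangle|$. By (A), (B) and Lemma \ref{l:tempered},
$$\int_X\Big(\int_{\oH}\phi(hx)\,dh\Big)^2dx=\int_{\oH}\int_{\oG}\phi(hg)\phi(g)\,dg\,dh<\infty.$$
By Cauchy--Schwarz and Lemma \ref{l:L2}, the function $|\ell(gv)|\phi(g)$ is therefore integrable on $\oG$. So, if $J$ is a compact open subgroup fixing $u$, we may unfold and apply \eqref{e:schur}:
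$$(\ell,\ell_u)=\int_{\oG}\ell(gv)\langle u,gv\rangle\,dg=\int_{\oG}\ell(e_Jgv)\langle u,gv\rangle\,dg=\ell(u).$$
For an orthonormal basis $(\ell^i)$ of $\Hom_H(\pi,\chi)$, this gives $\ell_u(u)=\sum_i|\ell^i(u)|^2$. Taking $u=xv$, we get $K_f(x)=\sum_i|\ell^i(xv)|^2$. Each term has integral $1$ over $X$. \hfill$\blacksquare$

\section{The geometric side}\label{s:geom}

\subsection{The statement}

Together with Theorem \ref{t:spec} and the reductions of \S\ref{s:rep}, the following result proves Theorem \ref{t:formula}.

\begin{theo}\label{t:geom}
We have
$$\int_XK_f(x)\,dx=\int_{\Gamma_{\elli}(H)}D^H(t)\Theta_\pi(t)\chi(t)^{-1}\,dt,$$
and the right side converges absolutely.
\end{theo}

\subsection{Partitions of unity}

Let $T$ be a maximal torus of $H$. Let $\mathcal C_T$ be the set of convex Lipschitz functions $\varphi$ on $\cY$ such that $\varphi\circ t-\varphi$ is constant for each $t\in T$. It contains $0$ and is stable under positive scaling. For $\varphi\in\mathcal C_T$ and $y\in\oH$, define
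$$w_{\varphi,y}(g)=c\big(y^{-1}\pr_\varphi(go)\big)\qquad(g\in\oG).$$
These functions are bounded by $\|c\|_\infty$. By \eqref{e:cutoff} and Lemma \ref{l:prox}(i),
\begin{equation}\label{e:partition}
\int_{\oH}w_{\varphi,y}(g)\,dy=1,\qquad w_{\varphi,ty}(tg)=w_{\varphi,y}(g)\quad(t\in T).
\end{equation}
Choose $J_c=K_n$ fixing pointwise the ball of radius $R_0+1$ about $o$. By Lemma \ref{l:prox}(iv),
\begin{equation}\label{e:smooth}
w_{\varphi,y}\text{ is left invariant under }yJ_cy^{-1}\text{, for every }\varphi.
\end{equation}
Finally, suppose that $w_{\varphi,y}(g)\neq0$. Then $q=\pr_\varphi(go)$ is within $R_0$ of $yo$, and $d(q,tq)\leqslant d(go,tgo)$ for $t\in T$ by Lemma \ref{l:prox}(i) and (ii). Thus
\begin{equation}\label{e:support}
w_{\varphi,y}(g)\neq0\ \Longrightarrow\ \sigma(y^{-1}ty)\leqslant\sigma(g^{-1}tg)+2R_0\qquad(t\in T).
\end{equation}

The next lemma justifies all the interchanges of limits and integrals below.

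\begin{lem}\label{l:major}
Let $J$ be one of the groups $K_n$. There is $A\geqslant1$ with the following property. Let $t\in T$ be regular, $\varphi\in\mathcal C_T$ and $y\in\oH$. If $w$ is left invariant under $yJy^{-1}$ and $|w|\leqslant w_{\varphi,y}$, then
$$|I_t(w)|\leqslant\rho_{t,\varphi}(y):=\|c\|_\infty\,e^{-\kappa\sigma(y^{-1}ty)}+\int_{\oG}\Psi_{t,A}(g)\,w_{\varphi,y}(g)\,dg.$$
\end{lem}

\begin{pf}
Put $\gamma=y^{-1}ty$, so that $I_t(w)=\int_{\oG} f_J(\gamma,x)w(yx)\,dx$. Let $A_1=(C+\kappa)/\varepsilon$, with $C$ as in Proposition \ref{p:reg}. By that proposition, the region $\sigma(x)>A_1\nu(\gamma)$ contributes at most $\|c\|_\infty e^{-\kappa\sigma(\gamma)}$.

The complementary region is compact and left $J$-invariant, so the average over $J$ can be removed there. With $g=yx$, its contribution is
$$\int_{\sigma(y^{-1}g)\leqslant A_1\nu(\gamma)}f(g^{-1}tg)\,w(g)\,dg.$$
Where the integrand is nonzero, \eqref{e:support} gives $\nu(\gamma)\leqslant\nu(g^{-1}tg)+2R_0$. Since $\tau(g)=\tau(x)$, it follows that
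$$\sigma(\tau(g))\leqslant2\sigma(x)+2d(o,\theta o)\leqslant A\,\nu(g^{-1}tg)$$
for a suitable $A$. So $|f(g^{-1}tg)|=\Psi_{t,A}(g)$ at these points.
\end{pf}

The function $\rho_{t,\varphi}$ is left $T$-invariant. Unfolding with \eqref{e:partition} gives
\begin{equation}\label{e:rho}
\int_{\oT\bs\oH}\rho_{t,\varphi}(y)\,dy=\|c\|_\infty\int_{\oT\bs\oH}e^{-\kappa\sigma(y^{-1}ty)}\,dy+\int_{\oT\bs\oG}\Psi_{t,A}(g)\,dg.
\end{equation}
Both terms on the right are integrable on $\oT$ against $D^H(t)\,dt$. For the first, this follows from Weyl's integration formula and the choice of $\kappa$; for the second, from Lemma \ref{l:Psi}.

Call a regular element $t\in T$ \emph{good} if the first term is finite. Almost every $t$ is good. For good $t$ and $\varphi\in\mathcal C_T$, define
$$O_t(\varphi)=\int_{\oT\bs\oH}I_t(w_{\varphi,y})\,dy.$$
The integrand is $T$-invariant by \eqref{e:I} and \eqref{e:partition}. The integral converges absolutely by Lemma \ref{l:major} with $J=J_c$.

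\subsection{First decomposition}

\begin{prop}\label{p:weyl}
With $T$ running over all maximal tori of $H$ up to conjugacy,
$$\int_XK_f(x)\,dx=\sum_T|W(H,T)|^{-1}\int_{\oT}D^H(t)\,O_t(0)\,\chi(t)^{-1}\,dt,$$
and the integrals on the right converge absolutely.
\end{prop}

\begin{pf}
Put $\beta=w_{0,1}$. As $\pr_0$ is $H$-equivariant, $w_{0,y}(g)=\beta(y^{-1}g)$. So $\int_XK_f=\int_{\oG}\beta K_f$ by \eqref{e:partition}. Let $\beta_N$ be the product of $\beta$ with the characteristic function of $\{\sigma\leqslant N\}$. It is compactly supported and left $J_c$-invariant. Fubini's theorem and Weyl's integration formula give
$$\int_{\oG}\beta_N(x)K_f(x)\,dx=\sum_T|W(H,T)|^{-1}\int_{\oT}D^H(t)\chi(t)^{-1}\int_{\oT\bs\oH}I_t\big(\beta_N(y^{-1}\cdot)\big)\,dy\,dt.$$
Let $N\to\infty$. The left side tends to $\int_XK_f$, since $K_f\geqslant0$. On the right, the innermost term tends to $I_t(w_{0,y})$, and it is bounded by $\rho_{t,0}(y)$ by Lemma \ref{l:major}. By \eqref{e:rho} and the remark following it, dominated convergence applies.
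\end{pf}

\subsection{Change of projection}

\begin{prop}\label{p:indep}
If $t\in T$ is good, then $O_t(\varphi)=O_t(0)$ for all $\varphi\in\mathcal C_T$.
\end{prop}

\begin{pf}
We pass to the common refinement of the two partitions of unity. Put
$$\mathcal E(y,z)=I_t(w_{\varphi,y}\,w_{0,z})\qquad(y,z\in\oH).$$
This function is invariant under the diagonal action of $T$.

By Lemma \ref{l:prox}(iii), the product $w_{\varphi,y}w_{0,z}$ vanishes unless $y^{-1}z$ lies in the compact symmetric set $\mathcal N=\{h\in\oH:\sigma(h)\leqslant2R_0+\Lip(\varphi)\}$. Choose $J=K_n$ contained in $hJ_ch^{-1}$ for all $h\in\mathcal N$. By \eqref{e:smooth}, the product is then left invariant under both $yJy^{-1}$ and $zJz^{-1}$.

This has two consequences. First, for fixed $y$ or fixed $z$ we may integrate under $I_t$, and \eqref{e:partition} gives
$$\int_{\oH}\mathcal E(y,z)\,dz=I_t(w_{\varphi,y}),\qquad\int_{\oH}\mathcal E(y,z)\,dy=I_t(w_{0,z}).$$
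Second, Lemma \ref{l:major} for this $J$ gives $|\mathcal E(y,z)|\leqslant\|c\|_\infty\mathbf 1_{\mathcal N}(y^{-1}z)\rho_{t,\varphi}(y)$. So $\mathcal E$ is integrable on $\oT\bs(\oH\times\oH)$. Integrating first in $z$ gives $O_t(\varphi)$, and integrating first in $y$ gives $O_t(0)$.
\end{pf}

\subsection{End of the proof}

By Proposition \ref{p:weyl}, Theorem \ref{t:geom} reduces to the following statement, which is a relative form of the Selberg principle.

\begin{prop}
Let $t\in T$ be good. Then $O_t(0)=\Theta_\pi(t)$ if $T$ is elliptic in $H$, and $O_t(0)=0$ otherwise.
\end{prop}

\begin{pf}
We first choose $\varphi\in\mathcal C_T$. If $T$ is elliptic, the compact group $\oT$ fixes a point $q_0\in\cY$ \cite[II.2.8]{BH}. Take $\varphi=d(\cdot,q_0)$.

If $T$ is not elliptic, it contains a noncentral split torus. So it contains an element $a$ that acts on some apartment of $\cB$ as a translation of length $l>0$. For $b_0$ in that apartment, take the Busemann function
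$$\varphi(q)=\lim_{n\to\infty}\big(d(q,a^nb_0)-nl\big)\qquad(q\in\cY).$$
It is convex and $1$-Lipschitz. An element of $T$ commutes with $a$, so it takes the ray through the points $a^nb_0$ to an asymptotic ray, and hence changes $\varphi$ by a constant \cite[II.8.20]{BH}. Since $\varphi(aq)=\varphi(q)-l$, we have $\inf_{\cY}\varphi=-\infty$.

For $b\in\cB$, $q\in\cY$ and $s>0$, the definition of $\pr_{s\varphi}$ gives
$$\varphi(\pr_{s\varphi}b)\leqslant\varphi(q)+\frac{d(b,q)^2}{2s}.$$
So $\varphi(\pr_{s\varphi}b)\to\inf_{\cY}\varphi$ as $s\to\infty$. In the elliptic case $\pr_{s\varphi}b$ tends to $q_0$, and in the other case it leaves every bounded set. Thus $w_{s\varphi,y}$ converges pointwise to the constant $c(y^{-1}q_0)$ in the first case, and to $0$ in the second. By \eqref{e:smooth}, these weights are invariant under a group that does not depend on $s$. Dominated convergence and \eqref{e:I} give
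\begin{equation}\label{e:limit}
\lim_{s\to\infty}I_t(w_{s\varphi,y})=\begin{cases}c(y^{-1}q_0)\,\Theta_\pi(t)&\text{if $T$ is elliptic,}\\0&\text{otherwise.}\end{cases}
\end{equation}

We check that this limit commutes with integration over $\oT\bs\oH$. Let $\mathcal U_R$ be the subset where $\sigma(y^{-1}ty)\leqslant R$. It has finite volume because $t$ is good. By Proposition \ref{p:reg}, $|I_t(w_{s\varphi,y})|\leqslant\|c\|_\infty e^{C\nu(y^{-1}ty)}$, which is bounded on $\mathcal U_R$. So the limit commutes with integration over $\mathcal U_R$. For the complement, apply Lemma \ref{l:major} with $J=J_c$ and unfold as in \eqref{e:rho}, taking \eqref{e:support} into account:
$$\int_{y\notin\mathcal U_R}|I_t(w_{s\varphi,y})|\,dy\leqslant\|c\|_\infty\int_{y\notin\mathcal U_R}e^{-\kappa\sigma(y^{-1}ty)}\,dy+\int_{\substack{g\in\oT\bs\oG\\ \sigma(g^{-1}tg)>R-2R_0}}\Psi_{t,A}(g)\,dg.$$
The right side does not depend on $s$, and it tends to $0$ as $R\to\infty$.

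By Proposition \ref{p:indep}, $O_t(0)=\lim_sO_t(s\varphi)$ is therefore the integral of \eqref{e:limit} over $\oT\bs\oH$. In the elliptic case $\vol(\oT)=1$, so this integral is $\Theta_\pi(t)$ by \eqref{e:cutoff}.
\end{pf}

This completes the proof of Theorem \ref{t:formula}.

\section{Applications to a conjecture of Prasad}\label{s:appl}

\subsection{Galoisian characters and Galois cohomology}\label{s:galoisian}

Let $\Gamma=\mathrm{Gal}(\overline F/F)$ and $\Gamma_E=\mathrm{Gal}(\overline F/E)$. We use the following standard facts, valid for every connected reductive $F$-group $\bH$.

\begin{enumerate}[(a)]
\item Langlands's homomorphism $\xi\mapsto\chi_\xi$ from $H^1(W_F,Z(\check H))$ to the characters of $H$ is injective. If $\bM\subset\bH$ is connected reductive of maximal rank, restriction of characters to $M$ corresponds to the inclusion $Z(\check H)\subset Z(\check M)$. For tori the map is the local Langlands correspondence. See \cite{LL}.

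\item The set $H^1(F,\bH)$ is canonically in bijection with the dual of $\pi_0(Z(\check H)^\Gamma)$, compatibly with the inclusions $\bM\subset\bH$ of (a). Elliptic maximal tori $\bT$ exist, they transfer to every inner form, and for them $H^1(F,\bT)\to H^1(F,\bH)$ is onto. See \cite[\S\S1, 10]{Ko} and \cite{Bo}.

\item For a character $\chi$ of $H/A_H$, the integral $\int_{\Gamma_{\elli}(H)}D^H(t)\chi(t)^{-1}dt$ is $1$ if $\chi=1$ and $0$ otherwise. This is the orthogonality relation \cite[Theorem 3]{Clo} for $\St(H)$ and $\St(H)\otimes\chi$. Indeed, $\Theta_{\St(H)}$ is $\pm1$ on the elliptic set, and for $\chi\neq1$ the two representations have different minimal Jacquet modules.
\end{enumerate}

The Galoisian characters are the $\chi_\xi$. Let $2\rho$ be the sum of a system of positive roots of $\bH$, viewed as a cocharacter of a maximal torus of $\check H$. The central element $2\rho(-1)$ is the image of $-1$ under a principal $SL_2$. Prasad's character $\omega_{H,E}$ is attached to the cocycle equal to $1$ on $W_E$ and to $2\rho(-1)$ off $W_E$. It is pulled back from the adjoint group, so it is trivial on $A_H$.

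In what follows we discard null sets. We consider only elements $t$ that are strongly regular and not geometrically conjugate to $zt$ for any $z\neq1$ in $A_H$. Near the class of such a $t\in T$, the measure on $\Gamma_{\elli}(H)$ is the Haar probability measure of $T/A_H$.

\subsection{First application: comparison between inner forms}

\begin{lem}\label{l:transfer}
Let $\bH'$ be an inner form of $\bH$. Let $\phi$ and $\phi'$ be integrable functions on $\Gamma_{\elli}(H)$ and $\Gamma_{\elli}(H')$ such that $\phi(t)=\phi'(t')$ whenever $t\in H$ and $t'\in H'$ are stably conjugate. Then their integrals are equal.
\end{lem}

\begin{pf}
By (b), the stable elliptic classes of $H$ and $H'$ correspond bijectively. Stable conjugation induces $F$-isomorphisms between centralizers, so it preserves the local measures. The stable class of $t\in T$ consists of
$$\big|\ker\big(H^1(F,\bT)\to H^1(F,\bH)\big)\big|=|H^1(F,\bT)|\,/\,|\pi_0(Z(\check H)^\Gamma)|$$
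conjugacy classes, and this number is the same for $H'$.
\end{pf}

\noindent\underline{Proof of Theorem \ref{t:inner}}: Decompose $\Pi$ and $\Pi'$ according to the action of $A_H=A_{H'}$. Translation by this group respects stable conjugacy. By linear independence of characters, the corresponding components of $\Pi$ and $\Pi'$ still have matching characters. Only the components on which $A_H$ acts by $\chi$ contribute to the multiplicities, and Theorem \ref{t:formula} applies to them.

Stably conjugate elements $t\in H$ and $t'\in H'$ are also stably conjugate as elements of $G$ and $G'$. They satisfy $D^H(t)=D^{H'}(t')$, and $\chi(t)=\chi'(t')$ by (a). Lemma \ref{l:transfer} now gives the result. \hfill$\blacksquare$

\subsection{The Steinberg character on elliptic tori}

From now on $P$ denotes a variable parabolic subgroup of $G$, or equivalently a parabolic $E$-subgroup of $\bH_E$. Let $a_P$ be the dimension of the split center of its Levi quotient, and $a_0$ the value of $a_P$ for minimal $P$. The square-integrable representation $\St(G)$ equals $\sum_{\mathcal P}(-1)^{a_0-a_P}C^\infty(\mathcal P)$ in the Grothendieck group \cite{Cas}, where $\mathcal P$ runs over the conjugacy classes of parabolic subgroups $P$. By the formula for induced characters \cite{vD}, a regular element $t$ that is compact modulo the center has
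$$\Theta_{\St(G)}(t)=\sum_{P\ni t}(-1)^{a_0-a_P}\,|\det(1-\Ad t\mid\fg/\fp)|^{-1}.$$

Call $P$ \emph{$\theta$-split} if $\theta(P)$ is opposite to $P$. In that case $P\cap\theta(P)=\bM_P(E)$, where $\bM_P$ is the stabilizer of $P$ in $\bH$, a connected reductive $F$-subgroup of maximal rank. Moreover $\fg/\fp\simeq\fh/\mathfrak m_P$. Call $P$ \emph{elliptic} if it is $\theta$-split and $A_{M_P}=A_H$.

Suppose that $P$ contains a regular element $t$ of an elliptic maximal torus $T\subset H$. Then $P$ contains $\bT(E)$, and it is defined by a $\Gamma_E$-fixed cocharacter $\lambda$ in the coroot lattice of $\bT$. The cocharacter $\lambda+\theta\lambda$ is $\Gamma$-fixed, hence zero. So $P$ is $\theta$-split, and it is elliptic because $T\subset M_P$. It follows that
\begin{equation}\label{e:St}
D^H(t)\Theta_{\St(G)}(t)=\sum_{P\ni t}(-1)^{a_0-a_P}D^{M_P}(t).
\end{equation}

\begin{lem}\label{l:count}
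Let $\chi$ be a character of $H/A_H$. Then $m(\St(G),\chi)=\sum_P(-1)^{a_0-a_P}$, where $P$ runs over the $H$-orbits of elliptic parabolic subgroups such that $\chi|_{M_P}=1$.
\end{lem}

\begin{pf}
Insert \eqref{e:St} into Theorem \ref{t:formula}. The centralizer of $t$ fixes each $P\ni t$, so the result is an integral over the $H$-classes of pairs $(t,P)$ with $t\in P$ elliptic. Group these pairs by the orbit of $P$. That orbit contributes
$$(-1)^{a_0-a_P}\int_{\Gamma_{\elli}(M_P)}D^{M_P}(t)\chi(t)^{-1}\,dt,$$
which is evaluated by (c).
\end{pf}

\subsection{Second application: multiplicity of the Steinberg representation}

We prove Theorem \ref{t:steinberg}. Let $\chi=\chi_\xi$. If $\chi$ is nontrivial on $A_H$, then the multiplicity is $0$ and $\chi\neq\omega_{H,E}$. So assume that it is trivial there.

Apart from the sign $(-1)^{a_0}$, the right side of \eqref{e:St} depends only on $t$ and on the torus $\bT$ with its roots, coroots and Galois action. By Theorem \ref{t:formula} and Lemma \ref{l:transfer}, passing to an inner form changes $m(\St(G),\chi_\xi)$ at most by a sign. Multiplicities are nonnegative, so it does not change at all. We may therefore assume that $\bH$ is quasi-split.

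The $\theta$-split Borel subgroups form a nonempty Zariski open subset of the flag variety of $\bG$, in which $F$-points are dense. Choose one, $P_0$, defined over $F$, and let $\bT_0=\bM_{P_0}$. The group $\Gamma_E$ permutes the absolute simple roots of $\bT_0$ determined by $P_0$; let $\Delta$ be the set of orbits. An element $\gamma\in\Gamma\setminus\Gamma_E$ sends simple roots to negatives of simple roots, so $-\gamma$ induces an involution $\iota$ of $\Delta$. Let $\Delta_-$ be its fixed set. Note that $|\Delta\setminus\Delta_-|$ is even.

For $I\subset\Delta$, let $P_I\supset P_0$ be the parabolic subgroup whose Levi has the simple roots outside $I$. Then $a_0-a_{P_I}=|\Delta\setminus I|$, and $\theta(P_I)$ is opposite to $P_{\iota I}$. So $P_I$ has $\theta$-split conjugates only if $\iota I=I$, in which case it is itself $\theta$-split. Assume this, and put $\bM_I=\bM_{P_I}$.

Over $\overline F$, the $\theta$-split conjugates of $P_I$ are the pairs of opposite parabolic subgroups of $\bH$ of a given type. They thus form the variety $\bH/\bM_I$. The $H$-orbits on its $F$-points are indexed by
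\begin{equation}\label{e:orbits}
\ker\big(H^1(F,\bM_I)\to H^1(F,\bH)\big).
\end{equation}
The stabilizers are inner twists of $\bM_I$ by conjugation in $\bH(\overline F)$. They all have the same dual center $\check Z_I=Z(\check M_I)$, with the same inclusion of $\check Z=Z(\check H)$.

Put $\check S=\check T_0/\check Z$. The simple coroots of $\bH$ are a basis of its character group. In these coordinates,
$$\check S^\Gamma=\{s\in(\mathbf C^\times)^\Delta:s_{\iota\alpha}=s_\alpha^{-1}\},\qquad \Sigma_I:=(\check Z_I/\check Z)^\Gamma=\{s\in\check S^\Gamma:s_\alpha=1\text{ for }\alpha\notin I\}.$$
The $\theta$-split conjugates of $P_I$ are elliptic exactly when $\Sigma_I$ is finite, that is, when $I\subset\Delta_-$. In that case $\Sigma_I=\{\pm1\}^I$.

Let $\partial:\check S^\Gamma\to H^1(W_F,\check Z)$ be the connecting homomorphism. For $I\subset\Delta_-$, consider the exact sequence
$$1\to\check Z_I^\Gamma/\check Z^\Gamma\to\Sigma_I\xrightarrow{\ \partial\ }H^1(W_F,\check Z)\to H^1(W_F,\check Z_I).$$
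By (b), the set \eqref{e:orbits} has $|\check Z_I^\Gamma/\check Z^\Gamma|$ elements. By (a), $\chi_\xi$ is trivial on any one of the stabilizers if and only if $\xi\in\partial\Sigma_I$. So the number of orbits of type $I$ counted in Lemma \ref{l:count} is the number of $s\in\Sigma_I$ with $\partial s=\xi$. Hence
$$m(\St(G),\chi_\xi)=\sum_{I\subset\Delta_-}(-1)^{|\Delta_-\setminus I|}\,\#\{s\in\{\pm1\}^I:\partial s=\xi\}.$$
By inclusion and exclusion, the only element that survives is $s_0$, whose coordinates are $-1$ on $\Delta_-$ and $1$ elsewhere. The multiplicity is thus $1$ if $\xi=\partial s_0$, and $0$ otherwise.

It remains to compute $\partial s_0$. The identity component of $\check T_0^\Gamma$ maps onto that of $\check S^\Gamma$, so $\partial$ is constant on connected components. Hence $\partial s_0=\partial s_1$, where all the coordinates of $s_1$ are $-1$. Take $2\rho$ relative to $P_0$. Since $\langle2\rho,\alpha^\vee\rangle=2$ for every simple coroot, the element $2\rho(i)\in\check T_0$, with $i^2=-1$, lifts $s_1$. This element is fixed by $\Gamma_E$ and inverted by the rest of $\Gamma$. So $\partial s_1$ is represented by the cocycle equal to $1$ on $W_E$ and to $2\rho(i)^{-2}=2\rho(-1)$ off $W_E$. This is the cocycle defining $\omega_{H,E}$. \hfill$\blacksquare$

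\begin{thebibliography}{99}

\bibitem{AGKS} A. Aizenbud, D. Gourevitch, D. Kazhdan, E. Sayag, \emph{Effective results in representation theory of reductive groups over local fields}, arXiv:2611.04659.

\bibitem{BO} Y. Benoist, H. Oh, \emph{Polar decomposition for $p$-adic symmetric spaces}, Int. Math. Res. Not. (2007).

\bibitem{BP} R. Beuzart-Plessis, \emph{On distinguished square-integrable representations for Galois pairs and a conjecture of Prasad}, Invent. Math. 214 (2018); arXiv:1707.06495.

\bibitem{Bo} M. Borovoi, \emph{Abelian Galois cohomology of reductive groups}, Mem. Amer. Math. Soc. 132 (1998).

\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BC} P. Broussous, F. Court\`es, \emph{Distinction of the Steinberg representation}, arXiv:1208.3332.

\bibitem{Cas} W. Casselman, \emph{The Steinberg character as a true character}, Proc. Sympos. Pure Math. 26 (1973).

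\bibitem{Clo} L. Clozel, \emph{Invariant harmonic analysis on the Schwartz space of a reductive $p$-adic group}, in Harmonic analysis on reductive groups, Progr. Math. 101 (1991).

\bibitem{Cou} F. Court\`es, \emph{Distinction of the Steinberg representation III: the tamely ramified case}, arXiv:1408.6656.

\bibitem{vD} G. van Dijk, \emph{Computation of certain induced characters of $p$-adic groups}, Math. Ann. 199 (1972).

\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{GO} M. Gurevich, O. Offen, \emph{A criterion for integrability of matrix coefficients with respect to a symmetric space}, J. Funct. Anal. 270 (2016).

\bibitem{HC} Harish-Chandra, \emph{A submersion principle and its applications}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981).

\bibitem{Jo} J. Jost, \emph{Convex functionals and generalized harmonic maps into spaces of non positive curvature}, Comment. Math. Helv. 70 (1995).

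\bibitem{KT} S. Kato, K. Takano, \emph{Square integrability of representations on $p$-adic symmetric spaces}, J. Funct. Anal. 258 (2010).

\bibitem{Ko} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).

\bibitem{LL} J.-P. Labesse, E. Lapid, \emph{Characters of $G$ over local and global fields}, appendix to E. Lapid, Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015).

\bibitem{Mat} N. Matringe, \emph{Distinction of the Steinberg representation for inner forms of $GL(n)$}, Math. Z. 287 (2017).

\bibitem{Pr01} D. Prasad, \emph{On a conjecture of Jacquet about distinguished representations of $GL(2)$}, Duke Math. J. 109 (2001).

\bibitem{Pr15} D. Prasad, \emph{A `relative' local Langlands correspondence}, arXiv:1512.04347.

\bibitem{RS} C. Rader, A. Silberger, \emph{Some consequences of Harish-Chandra's submersion principle}, Proc. Amer. Math. Soc. 118 (1993).

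\bibitem{Ren} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Soc. Math. France, 2010.

\bibitem{SV} Y. Sakellaridis, A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem{Ti} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1 (1979).

\bibitem{W03} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).

\bibitem{W10} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad}, Compos. Math. 146 (2010).

\bibitem{W12} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad, 2e partie: extension aux repr\'esentations temp\'er\'ees}, Ast\'erisque 346 (2012).

\bibitem{Zh} C. Zhang, \emph{Local periods for discrete series representations}, J. Funct. Anal. 271 (2016).

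\end{thebibliography}

\end{document}
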